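\documentclass[12pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eo}{\mathbf{e}_1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}

\begin{document}
\title{Strict monotonicity for first passage percolation on graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van den Berg and Kesten showed that making a subcritical weight law strictly more variable strictly lowers the time constant of $\Z^d$. Gorski showed that a bounded degree graph can have the analogous property only if it admits detours, and proved the converse for graphs of strict polynomial growth and for quasi-trees. We prove the converse for every graph of bounded degree. If the two laws have different means, no detours are needed.

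We also determine exactly when the inequality is strict on $\Z^d$, $d\ge2$, with no subcriticality or moment assumption. The time constant in a direction $v$ decreases strictly if and only if it exceeds $\tilde a\|v\|_1$, where $\tilde a$ is the minimum of the support of the more variable law. This extends Marchand's planar theorem to all dimensions.
\end{abstract}

\section{Introduction}
Give the edges of an infinite connected graph $G$ independent weights with a common law $\nu$ on $[0,\infty)$, and let $T(x,y)$ be the least total weight of a path from $x$ to $y$. This is first passage percolation; see \cite{Aspects,ADH} for surveys. Since $T$ is concave and nondecreasing in each weight, passing to a \emph{more variable} law $\tilde\nu$ can only lower its expectation. We ask when the loss is of the order of the graph distance, and write $\E\tilde T\ll\E T$ if
\[
\liminf_{d(x,y)\to\infty}\frac{\E T(x,y)-\E\tilde T(x,y)}{d(x,y)}>0 .
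\]

Van den Berg and Kesten \cite{vdBK} proved such a strict inequality on $\Z^d$, $d\ge2$, for laws of finite mean, provided that the atom of $\nu$ at the bottom of its support is subcritical. Gorski \cite{Gorski} called a graph \emph{vdBK} if their conclusion holds on it. He found a local obstruction: a bounded degree vdBK graph must \emph{admit detours} (all terms are defined in Section \ref{sec:def}). He proved that this is the only obstruction for graphs of strict polynomial growth and for graphs quasi-isometric to trees. Our first result is that no large-scale hypothesis is needed.

\begin{thm}\label{thm:main}
A graph of bounded degree is vdBK if and only if it admits detours.
\end{thm}

The degree bound cannot be dropped (Section \ref{sec:remarks}). By \cite[Appendix A]{Gorski}, the theorem covers all Cayley graphs of any infinite finitely generated group with nontrivial center other than $\Z$. Examples are $F_2\times\Z$, the braid groups on three or more strands, and $\mathrm{SL}_4(\Z)$.

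We prove somewhat more. Throughout, $\tilde a:=\min\supp\tilde\nu$. Let $p_*(0):=\underline{p_c}$ and $p_*(a):=\vec{\underline{p_c}}$ for $a>0$, where these are the two exponential percolation thresholds of \cite{Gorski}.

\begin{thm}\label{thm:general}
Let $G$ have bounded degree. Let $\nu,\tilde\nu$ have finite means, with $\tilde\nu$ strictly more variable than $\nu$, and suppose that $\nu(\{\tilde a\})<p_*(\tilde a)$. If $G$ admits detours, or if the two means differ, then $\E\tilde T\ll\E T$.
\end{thm}

The second alternative includes strict stochastic domination.

On $\Z^d$ one can ask for a strict inequality between the time constants $\mu(v)$ and $\tilde\mu(v)$ in a single direction $v$, and subcriticality is then no longer the right condition. Marchand \cite{Marchand} proved that for $d=2$ one has $\tilde\mu(\eo)<\mu(\eo)$ as soon as $\nu(\{0\})<p_c$. The extension to $d\ge3$ is Question 3 of \cite{ADH}. Jacquet \cite{Jacquet} removed the moment assumption from \cite{vdBK} in all dimensions, but kept subcriticality. We settle the problem in every dimension and every direction.

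\begin{thm}\label{thm:Zd}
Let $d\ge2$, and let $\nu,\tilde\nu$ be any laws on $[0,\infty)$ with $\tilde\nu$ strictly more variable than $\nu$. Then on $\Z^d$, for every $v\in\R^d$,
\[
\tilde\mu(v)<\mu(v)\quad\Longleftrightarrow\quad \mu(v)>\tilde a\|v\|_1 .
\]
In particular, $\tilde\mu(\eo)<\mu(\eo)$ if and only if $\nu(\{0\})<p_c$.
\end{thm}

For the uniform inequality $\E\tilde T\ll\E T$, the hypothesis of Theorem \ref{thm:general} is essentially optimal on graphs of \emph{subexponential growth}, meaning $\sup_o|B(o,n)|=e^{o(n)}$. The case $a>0$ of the next theorem was conjectured in \cite[Section 2.1]{Gorski} for almost-transitive graphs of polynomial growth.

\begin{thm}\label{thm:sharp}
Let $G$ have subexponential growth, let $\nu$ have finite mean, and put $a=\min\supp\nu$. If $a>0$ and $\nu(\{a\})\ge\vec{\underline{p_c}}$, or if $a=0$ and $\nu(\{0\})>\underline{p_c}$, then
\[
\liminf_{d(x,y)\to\infty}\frac{\E T(x,y)}{d(x,y)}=a .
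\]
Hence $\E\tilde T\ll\E T$ fails for every $\tilde\nu$ with $\tilde a=a$.
\end{thm}

Finally, the absolute continuity theorem which \cite{Gorski} proves under strict polynomial growth holds on all bounded degree graphs.

\begin{thm}\label{thm:abscont}
Let $G$ have bounded degree, and let $\nu$ be exponential-subcritical with finite mean. Let $\pi$ be a $T$-geodesic from $x$ to $y$. Then for every Borel set $A$ with $\nu(A)>0$,
\[
\liminf_{d(x,y)\to\infty}\frac{\E\,\#\{e\in\pi:w(e)\in A\}}{d(x,y)}>0 .
\]
\end{thm}

Some cases remain outside these results. We do not treat infinite weights, which \cite{Jacquet} allows for subcritical laws on $\Z^d$. Theorem \ref{thm:sharp} omits the case $\nu(\{0\})=\underline{p_c}$. On graphs of exponential growth we do not determine the exact set of laws for which the inequality is strict; on quasi-trees, for instance, \cite{Gorski} needs no subcriticality at all.

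Like \cite{vdBK,Gorski}, we resample weights near a geodesic. Those papers require a whole large ball to be typical before it is modified, and this is where \cite{Gorski} uses volume growth. Our modification instead starts from a single \emph{shortcut}: a pair of nearby vertices between which a path of minimal weights would save a definite amount of time. We turn local modifications into a global inequality by Russo's formula, in the spirit of \cite{AG}.

The paper is organized as follows. Section \ref{sec:def} contains definitions. Section \ref{sec:russo} bounds $\E T-\E\tilde T$ from below by a sum over edges, and Section \ref{sec:shortcuts} bounds that sum by the number of shortcuts. Section \ref{sec:general} finds shortcuts along the geodesic when the law is subcritical, which proves Theorems \ref{thm:main} and \ref{thm:general}. Section \ref{sec:Zd} finds them on $\Z^d$ by inserting a slab into the environment, which proves Theorem \ref{thm:Zd}. Sections \ref{sec:sharp} and \ref{sec:abscont} prove the last two theorems.

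\section{Passage times, detours and the vdBK property}\label{sec:def}
We follow the conventions of \cite{Gorski}. The graph $G=(V,E)$ is infinite and connected, may have multiple edges, and has degrees at most $D$. We write $B(o,n)$ and $S(o,n)$ for balls and spheres in the graph distance $d$, and $E(A)$ for the set of edges with both endpoints in $A$. A self-avoiding path is identified with its edge set, and $\gamma_{u,v}$ is the part of $\gamma$ between $u$ and $v$. An \emph{edge-geodesic} is a path with the fewest edges between its endpoints.

Given weights $w:E\to[0,\infty)$, let $T(\gamma)$ be the total weight of $\gamma$, and let $T(x,y)$ be its infimum over paths from $x$ to $y$. A self-avoiding minimizer is a \emph{$T$-geodesic}. Call $w$ \emph{proper} if all $T$-balls are finite. Then $T$-geodesics exist, and $w$ stays proper when finitely many weights are changed. We write $\pi$ for a measurably chosen $T$-geodesic from $x$ to $y$.

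The law $\tilde\nu$ is \emph{more variable} than $\nu$ if $\int f\,d\tilde\nu\le\int f\,d\nu$ for every concave nondecreasing $f$ which is integrable for both. It is \emph{strictly} more variable if also $\tilde\nu\ne\nu$.

In Bernoulli bond percolation with parameter $p$, consider the probability that an open path from $o$ leaves $B(o,n)$. Let $\underline{p_c}$ be the supremum of those $p$ for which this decays exponentially in $n$, uniformly in $o$. Define $\vec{\underline{p_c}}$ in the same way, allowing only edge-geodesics. Both are at least $1/D$. A law $\rho$ with $a=\min\supp\rho$ is \emph{exponential-subcritical} if $\rho(\{a\})<p_*(a)$.

\begin{defn}
$G$ is \emph{vdBK} if $\E\tilde T\ll\E T$ whenever $\nu,\tilde\nu$ have finite means, $\nu$ is exponential-subcritical, and $\tilde\nu$ is strictly more variable than $\nu$.
\end{defn}

\begin{defn}
An \emph{$\epsilon$-detour} for a self-avoiding path $\alpha$ is a self-avoiding path $\gamma\neq\alpha$ with the same endpoints such that $|\gamma\setminus\alpha|\le(1+\epsilon)|\alpha\setminus\gamma|$. The graph \emph{admits detours} if for each $\epsilon>0$ there is $k_\epsilon$ such that every self-avoiding path with $k_\epsilon$ edges has an $\epsilon$-detour.
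\end{defn}

\subsection{Remarks on the hypotheses}\label{sec:remarks}
The lattice $\Z^d$, $d\ge2$, admits detours. A long straight segment can be shifted sideways at the price of two edges, and any other self-avoiding path can be replaced by a different path which is no longer.

To see that Theorem \ref{thm:main} needs a degree bound, take the line $\Z$ and replace each edge $\{2k,2k+1\}$ by $|k|+2$ parallel edges. This graph admits detours and has $\vec{\underline{p_c}}=1$. Let $\tilde\nu$ be uniform on $[1,3]$, and let $\nu$ be the law of the average of two independent samples from $\tilde\nu$. Then $\tilde\nu$ is strictly more variable than $\nu$, but both $\E T(0,2n)$ and $\E\tilde T(0,2n)$ equal $3n+o(n)$.

\section{Reduction to a lower bound on edge thresholds}\label{sec:russo}
Fix distinct vertices $x,y$, and write $T=T(x,y)$. For a finite set $F$ of edges, let $T^{F\to0}$ be this passage time after the weights on $F$ are set to zero, and let $T^{F\to\infty}$ be its value after $F$ is deleted. The \emph{threshold} of an edge $e$ is
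\[
X_e:=T^{e\to\infty}-T^{e\to0}\in[0,\infty].
\]
Separating the paths which use $e$ from those which do not gives the following facts.
\begin{enumerate}
\item[(X1)] $T=T^{e\to0}+(w(e)\wedge X_e)$.
\item[(X2)] $X_e$ does not depend on $w(e)$. It is either identically infinite or $1$-Lipschitz in each of the other weights.
\item[(X3)] If some $T$-geodesic from $x$ to $y$ uses $e$, then $X_e\ge w(e)$. If some such geodesic avoids $e$, then $X_e\le w(e)$.
\end{enumerate}

Let $\tilde\nu$ be strictly more variable than $\nu$, and put
\[
\Phi(\tau):=\int(b\wedge\tau)\,d\nu(b)-\int(b\wedge\tau)\,d\tilde\nu(b),\qquad \tau\in\R .
\]
This function is nonnegative, $1$-Lipschitz and not identically zero. If the means are finite, it extends continuously to $\tau=\infty$, where it equals their difference. Since $\Phi(\tilde a)\ge0$, the law $\nu$ is supported in $[\tilde a,\infty)$. For $0<t<1$ the law $\nu_t:=(1-t)\nu+t\tilde\nu$ therefore has support $\mathsf S:=\supp\nu\cup\supp\tilde\nu$, with minimum $\tilde a$. Define
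\[
\Sigma_t(x,y):=\sum_{e\in E}\E_{\nu_t}\Phi(X_e).
\]

\begin{lemma}\label{lem:russo}
If the means are finite, then $\E T(x,y)-\E\tilde T(x,y)\ge\int_0^1\Sigma_t(x,y)\,dt$.
\end{lemma}
\begin{proof}
Restrict paths to $B(x,n)$, with $n\ge d(x,y)$, and call the resulting quantities $T_n$ and $X_{e,n}$. Differentiating the finite product measure and using (X1) gives
\[
-\frac{d}{dt}\E_{\nu_t}T_n=\sum_{e\in E(B(x,n))}\E_{\nu_t}\Phi(X_{e,n}).
\]
Integrate over $t$ and let $n\to\infty$. Then $T_n\downarrow T$ and $X_{e,n}\to X_e$. Apply dominated convergence on the left and Fatou's lemma on the right.
\end{proof}

\begin{lemma}\label{lem:cases}
At least one of the following holds, and \textup{(I)} holds if the means are finite and different.
\begin{enumerate}
\item[\textup{(I)}] There is $s\in\mathsf S$ with $s>\tilde a$ and $\inf_{[s,\infty)}\Phi>0$.
\item[\textup{(II)}] There are $s_1<s<s_2$ in $\mathsf S$ with $\Phi>0$ on $(s_1,s_2)$.
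\end{enumerate}
\end{lemma}
\begin{proof}
The function $\Phi$ vanishes on $(-\infty,\tilde a]$ and is affine on every interval disjoint from $\mathsf S$. If $\mathsf S$ is bounded, $\Phi$ is constant on $[\max\mathsf S,\infty)$. When the means are finite and different, (I) thus holds with $s=\max\mathsf S$ or with any large $s\in\mathsf S$.

In general, let $(s_1,s')$ be a component of $\{\Phi>0\}$. Its finite endpoints lie in $\mathsf S$, because a nonnegative function which is affine near one of its zeros vanishes near that zero. If $s'<\infty$, then $\Phi$ is not affine on $(s_1,s')$, so this interval meets $\mathsf S$ and (II) holds. If $s'=\infty$, then (II) holds when $\mathsf S$ is unbounded and (I) holds when it is bounded.
\end{proof}

\section{Shortcuts}\label{sec:shortcuts}
In this section the weights have law $\rho=\nu_t$ for a fixed $t\in(0,1)$, and are assumed almost surely proper. We write $a=\tilde a$ and $\Sigma=\Sigma_t$. We assume either that (I) holds, or that (II) holds and $G$ admits detours.

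In case (I), put $\kappa=1$, $s_1=a$ and $\phi=\inf_{[s,\infty)}\Phi$. In case (II), fix $\epsilon>0$ with $(1+\epsilon)s_1<s$, and put
\[
\kappa=\lceil(1+\epsilon)k_\epsilon\rceil,\qquad \eta=\tfrac12\min(s-s_1,s_2-s),\qquad \phi=\min_{[s_1+\eta,\,s_2-\eta]}\Phi .
\]
In both cases $\phi>0$. Given $q>0$, set
\[
\theta:=a+q,\qquad r=r(q):=\lceil 6\kappa+4\kappa s/q\rceil+2 .
\]

We either assume finite means, or replace each weight by its minimum with a large number $M$ and replace $\Phi$ by $\Phi(\cdot\wedge M)$. The second setting is needed only in Section \ref{sec:Zd}. The proofs are the same, and the constants in Proposition \ref{prop:count} and Lemma \ref{lem:decouple} do not depend on $M$.

Put $h(p)=T(x,p)$ and $g(p)=T(p,y)$, and define
\[
\Gamma(u,v):=T(x,y)-h(u)-g(v).
\]
This is the time saved by jumping from $u$ to $v$ for free. We have $\Gamma(u,v)\le T(u,v)$, with equality when $u$ precedes $v$ on a $T$-geodesic from $x$ to $y$.

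\begin{defn}
A pair $(u,v)$ is an \emph{$L$-shortcut} if $d(u,v)\le L$ and $\Gamma(u,v)\ge a\,d(u,v)+2qL$.
\end{defn}

\subsection{Geometric construction}
Given a pair $(u,v)$, say that a vertex $p\ne u$ \emph{improves} $u$ if, with $j=d(u,v)-d(p,v)$,
\[
d(u,p)\le2j\qquad\text{and}\qquad h(p)\le h(u)+\theta j .
\]
Improvements of $v$ are defined symmetrically, using $g$. The pair is \emph{tight} if neither vertex can be improved.

\begin{lemma}\label{lem:tight}
For each $L$-shortcut $(u_0,v_0)$ there is a tight pair $(u,v)$ such that
\begin{gather*}
d(u,v)\le L,\qquad d(u,u_0)\le2L,\qquad \Gamma(u,v)\ge\theta\,d(u,v)+qL,\\
h(u)\le h(u_0)+\theta L,\qquad g(v)\le g(v_0)+\theta L .
\end{gather*}
\end{lemma}
\begin{proof}
Replace vertices by improvements for as long as possible. A replacement lowers the distance between the two vertices by some $j\ge1$. It moves one of them by at most $2j$ and raises its value of $h$ or $g$ by at most $\theta j$. In particular it does not decrease $\Gamma-\theta d$, which is initially at least $qL$. The numbers $j$ sum to at most $L$.
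\end{proof}

The next lemma is deterministic and assumes nothing about the weights near the pair.

\begin{lemma}\label{lem:force}
Let $w\ge a$ be proper. Let $(u,v)$ be tight, with $\ell:=d(u,v)\ge r$ and $\Gamma(u,v)\ge\theta\ell$. Then there are a configuration $w'$ and a ball $Z=B(z,\kappa)\subset B(u,\ell)$ such that:
\begin{enumerate}
\item $w'=w$ outside $E(B(u,\ell))$, and $w'(e)\in\{w(e),a,s\}$ for every $e$;
\item $w'=s$ on $E(Z)$;
\item some $T'$-geodesic from $x$ to $y$ has a subpath of $\kappa$ edges starting at $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma$ be an edge-geodesic with vertices $u=\sigma_0,\dots,\sigma_\ell=v$. Put $m=\lfloor\ell/2\rfloor$ and $z=\sigma_m$. The choice of $r$ gives
\begin{equation}\label{eq:m}
m>3\kappa+2\kappa s/q .
\end{equation}
Let $W=V(\sigma)\cup Z$. For $p\in W$ put $i(p)=\ell-d(p,v)$ and $j(p)=\ell-d(u,p)$. On $\sigma$ we have $d(u,p)=i(p)$. On $Z$ we have $i(p)\ge m-\kappa$ and $d(u,p)\le m+\kappa\le2i(p)$. Symmetric statements hold for $j(p)$. Tightness therefore gives
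\begin{equation}\label{eq:tight}
h(p)\ge h(u)+\theta\,i(p),\qquad g(p)\ge g(v)+\theta\,j(p)\qquad(p\in W),
\end{equation}
where $i(p)>0$ unless $p=u$, and $j(p)>0$ unless $p=v$.

Let $\alpha$ be a $T$-geodesic from $x$ to $u$, and $\beta$ one from $v$ to $y$. By \eqref{eq:tight}, $\alpha$ meets $W$ only at $u$, and $\beta$ meets $W$ only at $v$. They have no common vertex, since $\Gamma(u,v)>0$. Define
\[
w'(e)=\begin{cases}
s&e\in E(Z),\\
a&e\in\sigma\setminus E(Z),\\
w(e)&e\in\alpha\cup\beta\text{ or }e\notin E(B(u,\ell)),\\
\max(w(e),s)&\text{otherwise.}
\end{cases}
\]
Then (1) and (2) hold, and $w'\ge w$ on every edge with an endpoint outside $W$. The concatenation of $\alpha,\sigma,\beta$ is self-avoiding and has $T'$-time
\[
t_0=h(u)+g(v)+a\ell+2\kappa(s-a).
\]
To prove (3) we show that it is optimal. Suppose that a self-avoiding path $\gamma$ from $x$ to $y$ has $T'(\gamma)<t_0$.

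Let $b$ be the last vertex of $\gamma$ on $\alpha$, and let $b'$ be the first vertex after $b$ on $\beta$. We claim that $T'(\gamma_{x,b})\ge h(b)$. This is clear if $\gamma_{x,b}$ avoids $W$. Otherwise, by \eqref{eq:tight}, it has already spent time at least $h(u)\ge h(b)$ when it first reaches $W$. Likewise $T'(\gamma_{b',y})\ge g(b')$.

If $\gamma_{b,b'}$ avoided $W$, we would get
\[
T'(\gamma)\ge h(b)+T(b,b')+g(b')\ge T(x,y)\ge h(u)+g(v)+\theta\ell>t_0,
\]
by \eqref{eq:m}. So let $p$ and $p'$ be the first and last vertices of $\gamma_{b,b'}$ in $W$. Put $\xi=\gamma_{p,p'}$, $i=i(p)$ and $j=j(p')$. The path $\xi$ uses no edge of $\alpha\cup\beta$. Also $T'(\gamma)\ge h(p)+T'(\xi)+g(p')$, so \eqref{eq:tight} yields
\begin{equation}\label{eq:xi}
T'(\xi)+\theta(i+j)<a\ell+2\kappa(s-a).
\end{equation}

Now $d(u,p)\le i+2\kappa$ and $d(u,p')=\ell-j$, so $T'(\xi)\ge a(\ell-i-j-2\kappa)$. With \eqref{eq:xi} this gives $q(i+j)<2\kappa s$, and hence $i,j<m-\kappa$ by \eqref{eq:m}. Thus $p,p'\notin Z$. It follows that $p=\sigma_i$ and $p'=\sigma_{\ell-j}$, with $i<m-\kappa$ and $\ell-j>m+\kappa$.

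For each $n$ with $i\le n<\ell-j$, the path $\xi$ contains an edge joining $S(u,n)$ to $S(u,n+1)$. When $m-\kappa\le n<m+\kappa$, every such edge outside $\alpha\cup\beta$ has $w'\ge s$. Therefore
\[
T'(\xi)\ge a(\ell-i-j)+2\kappa(s-a).
\]
With \eqref{eq:xi} this gives $q(i+j)<0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:window}
Under the hypotheses of Lemma \ref{lem:force}, one can reset some weights in $E(B(u,\ell))$ to values in $\{a,s_1,s\}$ so that afterwards $\Phi(X_e)\ge\phi$ for some $e\in E(B(u,\ell))$.
\end{lemma}
\begin{proof}
Start from $w'$. By (X3), each edge of the subpath in Lemma \ref{lem:force}(3) has $X_e\ge s$. This settles case (I).

In case (II), let $\alpha_0$ consist of the first $k_\epsilon$ edges of that subpath, and let $\gamma_0$ be an $\epsilon$-detour for $\alpha_0$. It has at most $\kappa$ edges, so it lies in $E(Z)$. Lower the weights on $\gamma_0\setminus\alpha_0$ from $s$ to $s_1$, one at a time. At the end $\gamma_0$ is strictly faster than $\alpha_0$, because $s_1|\gamma_0\setminus\alpha_0|<s|\alpha_0\setminus\gamma_0|$. A self-avoiding path containing all edges of $\alpha_0$ contains $\alpha_0$ or its reverse as a subpath. So a geodesic in the final configuration avoids some $e\in\alpha_0$, and then $X_e\le s$ by (X3).

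Consider the first configuration in the sequence for which $X_e\le s_2-\eta$. If it is $w'$, then $X_e\ge s\ge s_1+\eta$. Otherwise (X2) gives $X_e\ge s_2-\eta-(s-s_1)\ge s_1+\eta$. In both cases $\Phi(X_e)\ge\phi$.
\end{proof}

\subsection{Resampling}
Tightening a shortcut may leave a pair at distance less than $r$, where Lemma \ref{lem:force} has no room to work. We call such a pair a \emph{hairpin}, and control hairpins through
\[
\cH(K):=\sum_{(u,v):\,d(u,v)<r}\E\big[\Gamma(u,v);\ \Gamma(u,v)\ge K\big].
\]
Call a random finite set $\cG$ of $L$-shortcuts \emph{sparse} if one of the following holds.
\begin{enumerate}
\item[(a)] Its members are the pairs of endpoints, in order, of edge-disjoint subpaths of $\pi$.
\item[(b)] $G=\Z^d$, and the first vertices of its members have first coordinates which are distinct and congruent modulo $L$.
\end{enumerate}

\begin{prop}\label{prop:count}
Every sparse set satisfies
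\[
L\,\E|\cG|\le C_L\,\Sigma(x,y)+C_q\,\cH(qL).
\]
The constants do not depend on $x,y$, and $C_q$ does not depend on $L$.
\end{prop}
\begin{proof}
Call $u$ \emph{favorable} if resetting some weights in $E_u:=E(B(u,L))$ to values in $\{a,s_1,s\}$ can produce an edge $e\in E_u$ with $\Phi(X_e)\ge\phi$. There are boundedly many choices of the reset set $F$, of its new values, and of $e$. The event that a given choice succeeds depends only on the weights outside $F$. Independently of these, with probability bounded below, the actual weights on $F$ are all within $\phi/(2|E_u|)$ of the chosen values; here we use $a,s_1,s\in\supp\rho$. When both events occur, $\Phi(X_e)\ge\phi/2$ by (X2). So the probability that $u$ is favorable is at most a constant times $\sum_{e\in E_u}\E\Phi(X_e)$. Summing over $u$, the expected number of favorable vertices is at most a constant times $\Sigma(x,y)$.

Tighten each $(u_0,v_0)\in\cG$ to a pair $(u,v)$ by Lemma \ref{lem:tight}. If $d(u,v)\ge r$, then $u$ is favorable by Lemma \ref{lem:window}. Each $u$ arises from at most $|B(u,2L)|$ members of $\cG$, so these members are accounted for by the first term.

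Otherwise $(u,v)$ is a hairpin with $\Gamma:=\Gamma(u,v)\ge qL$. It suffices to show that it arises from at most $C_q\Gamma/L$ members. In case (b) it arises from at most $5\le5\Gamma/(qL)$ of them. In case (a) the intervals $[h(u_0),h(v_0)]$ have disjoint interiors and length at least $2qL$. Those which lead to $(u,v)$ lie in
\[
[\,h(u)-\theta L,\ T(x,y)-g(v)+\theta L\,],
\]
whose length is $\Gamma+2\theta L\le(1+2\theta/q)\Gamma$. The bound follows.
\end{proof}

\subsection{Hairpins}
For each pair with $0<d(u,v)<r$, fix an edge-geodesic $\sigma_{uv}$ from $u$ to $v$.

\begin{lemma}\label{lem:decouple}
There is an event $A_{uv}\supset\{\Gamma(u,v)>2sr\}$, determined by the weights outside $\sigma_{uv}$, such that every $Y\ge0$ determined by those weights satisfies
\[
\E[Y;A_{uv}]\le C_r\,\E\big[Y;\ \pi\text{ uses an edge of }\sigma_{uv}\text{ of weight at least }s/2\big].
\]
\end{lemma}
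\begin{proof}
Write $\sigma=\sigma_{uv}$, and let $A_{uv}=\{T^{\sigma\to\infty}-T^{\sigma\to0}>2sr\}$. The inclusion holds because $T^{\sigma\to\infty}\ge T$ and $T^{\sigma\to0}\le h(u)+g(v)$. Independently of $Y\ind_{A_{uv}}$, with probability at least $\rho([s/2,2s])^r>0$, all weights on $\sigma$ lie in $[s/2,2s]$. If this happens and $A_{uv}$ holds, then $T\le T^{\sigma\to0}+2sr<T^{\sigma\to\infty}$, so $\pi$ uses an edge of $\sigma$.
\end{proof}

\begin{lemma}\label{lem:hairpin}
If $\rho$ has finite mean, then $\cH(K)\le\delta_r(K)\,\E T(x,y)$ for $K>2sr$, where $\delta_r(K)$ does not depend on $x,y$ and tends to $0$ as $K\to\infty$.
\end{lemma}
\begin{proof}
Since $\Gamma(u,v)\le T(\sigma_{uv})$, independence gives
\[
\E[\Gamma(u,v);\Gamma(u,v)\ge K]\le\Prob(A_{uv})\,\E[T(\sigma_{uv});T(\sigma_{uv})\ge K].
\]
The last factor tends to $0$ uniformly in $u,v$. Each edge lies on boundedly many of the paths $\sigma_{uv}$, and $\pi$ has at most $2T/s$ edges of weight at least $s/2$. So Lemma \ref{lem:decouple} with $Y=1$ bounds $\sum\Prob(A_{uv})$ by a constant times $\E T$.
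\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:general}
\subsection{A Peierls argument for graphs of bounded degree}
Suppose that each vertex $o$ comes with a finite family of self-avoiding paths starting at $o$, called \emph{steps}, which have at most $\Lambda$ different endpoints. Suppose that each step is declared \emph{fast} on a decreasing event of its own weights, and \emph{slow} otherwise.

\begin{lemma}\label{lem:peierls}
Assume that $\sum_v\Prob(\text{some step from $o$ to $v$ is fast})\le\chi$ for all $o$. Then the probability that some self-avoiding path from $x$ consists of $N$ steps, at least $j$ of them fast, is at most $2^N\chi^j\Lambda^{N-j}$.
\end{lemma}
\begin{proof}
Choose the indices of $j$ fast steps and the endpoints of all $N$ steps. The fast steps are edge-disjoint, so the BK inequality (\cite{BK}; see \cite[Section 4]{Aspects} for real weights) bounds the probability by a product. Sum over the endpoints, from last to first.
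\end{proof}

Now let $\rho$ be exponential-subcritical, with $a=\min\supp\rho$. Choose $\omega>0$ so that $p:=\rho([a,a+\omega])<p_*(a)$, and with $\omega\le a$ if $a>0$. Call an edge \emph{open} if its weight is at most $a+\omega$.

For a vertex $o$ we define \emph{$o$-arcs}. If $a=0$, they are all edges, in both directions. If $a>0$, they are the edges from $S(o,k)$ to $S(o,k+1)$, $k\ge0$, directed outward. In the latter case the paths of $o$-arcs from $o$ are exactly the edge-geodesics from $o$. For a finite set $U\ni o$, put
\[
\varphi_p(o,U):=\sum_{o\text{-arcs }(u,v),\ u\in U,\ v\notin U}\Prob_p(\text{an open path of $o$-arcs in $U$ leads from $o$ to $u$}).
\]
The next lemma is an adaptation of the argument of Duminil-Copin and Tassion \cite{DCT}.

\begin{lemma}\label{lem:DCT}
There is $n$ such that every vertex $o$ has a set $U_o$ with $o\in U_o\subset B(o,n)$ and $\varphi_p(o,U_o)\le1/16$.
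\end{lemma}
\begin{proof}
Fix $p'\in(p,p_*(a))$. Let $f(p'')$ be the probability, at parameter $p''$, that an open path of $o$-arcs from $o$ leaves $B(o,n)$. As $n\to\infty$, $f(p')\to0$ uniformly in $o$. By the mean value theorem, some $p''\in(p,p')$ has $f'(p'')\le f(p')/(p'-p)$.

Let $\mathcal U$ be the set of vertices of $B(o,n)$ from which no open path of $o$-arcs leaves the ball. The event $\{\mathcal U=U\}$ is independent of the edges in $E(U)$. On this event, if $o\in U$, the closed pivotal edges are the arcs leaving $U$ whose tails can be reached from $o$ inside $U$. Russo's formula gives
\[
(1-p'')f'(p'')=\sum_{U\ni o}\Prob_{p''}(\mathcal U=U)\,\varphi_{p''}(o,U).
\]
The probabilities in this sum add up to $1-f(p'')$. So for large $n$ some $U\ni o$ has $\varphi_p(o,U)\le\varphi_{p''}(o,U)\le1/16$.
\end{proof}

\begin{prop}\label{prop:subcritical}
Let $\rho$ be exponential-subcritical. Then the weights are almost surely proper, and $\E|\pi|\le C(1+\E T(x,y))$. Moreover, there are $q,c>0$ and arbitrarily large $L$ such that, whenever $d(x,y)\ge L$, some sparse set $\cG$ of $L$-shortcuts satisfies
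\[
L\,\E|\cG|\ge c\,d(x,y).
\]
The same constants work when the weights are truncated at any $M>a+\omega$.
\end{prop}
\begin{proof}
Let a step from $o$ be a self-avoiding path from $o$, stopped at its first vertex outside $U_o$. Put $n_0=n+1$ and $\Lambda=\sup_o|B(o,n_0)|$. A step has at most $\Lambda$ edges, and its endpoints are within distance $n_0$. Declare it fast if it consists of open $o$-arcs. A slow step from $u$ to $v$ has a closed edge, or else $a>0$ and it is not an edge-geodesic. In both cases its time is at least
\begin{equation}\label{eq:slow}
a\,d(u,v)+\omega .
\end{equation}

Lemma \ref{lem:peierls} applies with $\chi=1/16$. Choose $\zeta\in(0,1)$ with $(16\Lambda)^\zeta\le4$. Then, with probability at least $1-2^{-N}$, every self-avoiding path from $x$ made of $N$ steps has more than $\zeta N$ slow steps, and so has time at least $\zeta\omega N$. Properness follows by the Borel--Cantelli lemma. If $\pi$ has exactly $N_\pi$ complete steps, then $|\pi|\le\Lambda(N_\pi+1)$ and $\E N_\pi\le\E T/(\zeta\omega)+\sum_NN2^{-N}$. This proves the bound on $\E|\pi|$.

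Let $L$ be a multiple of $n_0$, and put $k=\lfloor d(x,y)/L\rfloor$. Since $N_\pi\ge\lfloor d(x,y)/n_0\rfloor$, the path $\pi$ begins with $k$ blocks of $L/n_0$ steps each. With probability at least $1/2$, a fraction $\zeta$ of these steps are slow. Then at least $\zeta k/2$ blocks contain at least $\zeta L/(2n_0)$ slow steps. By \eqref{eq:slow} and the triangle inequality, the endpoints of such a block satisfy $d(u,v)\le L$ and
\[
\Gamma(u,v)=T(u,v)\ge a\,d(u,v)+\frac{\zeta\omega L}{2n_0}.
\]
So the claim holds with $q=\zeta\omega/(4n_0)$ and $c=\zeta/8$.
\end{proof}

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Theorem \ref{thm:general}]
For all sufficiently small $t>0$ we have $\nu_t(\{\tilde a\})<p_*(\tilde a)$, so $\nu_t$ is exponential-subcritical. Fix such a $t$. By Lemma \ref{lem:cases}, the assumptions of Section \ref{sec:shortcuts} hold. Take $q,c$ from Proposition \ref{prop:subcritical}. Together with Proposition \ref{prop:count} and Lemma \ref{lem:hairpin}, it gives, for arbitrarily large $L$ and all $d(x,y)\ge L$,
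\[
c\,d(x,y)\le C_L\Sigma_t(x,y)+C_q\,\delta_r(qL)\,\E_{\nu_t}T(x,y).
\]
Since $\E_{\nu_t}T(x,y)$ is at most the mean of $\nu_t$ times $d(x,y)$, we can fix $L$ so large that the last term is at most $\frac c2d(x,y)$. Hence $\liminf\Sigma_t(x,y)/d(x,y)>0$ as $d(x,y)\to\infty$, for every small $t>0$. Lemma \ref{lem:russo} and Fatou's lemma finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\nu$ is exponential-subcritical, then $\nu(\{\tilde a\})<p_*(\tilde a)$: either $\tilde a=\min\supp\nu$, or $\nu(\{\tilde a\})=0$. So a bounded degree graph which admits detours is vdBK, by Theorem \ref{thm:general}. The converse is \cite[Theorem 4.1]{Gorski}.
\end{proof}

\section{Proof of Theorem \ref{thm:Zd}}\label{sec:Zd}
Let $G=\Z^d$, $d\ge2$. For a law $\rho$ on $[0,\infty)$, write $\rho^M$ for its truncation at $M$. We use the following known facts.
\begin{enumerate}
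\item[(Z1)] The limit $\mu_\rho(v)=\lim T(0,\lfloor nv\rfloor)/n$ exists in probability. It is a seminorm invariant under the lattice symmetries, and it is nonzero if and only if $\rho(\{0\})<p_c$. For bounded weights, $\E T(0,y)=\mu_\rho(y)+o(\|y\|_1)$. See \cite{Aspects,ADH}. Also $p_c=\underline{p_c}$; see \cite{DCT}.
\item[(Z2)] As $M\to\infty$, $\mu_{\rho^M}$ increases to $\mu_\rho$, uniformly on bounded sets \cite[Theorem 1.2]{GMPT}.
\item[(Z3)] For each $q>0$ there are $C,c>0$ such that $\Prob(T(0,z)<\mu_\rho(z)-qL)\le Ce^{-cL}$ whenever $L\ge\|z\|_1$ \cite[Theorem 3]{Ahlberg}.
\end{enumerate}

When the atom at $\tilde a>0$ is supercritical, a geodesic might a priori consist of very long oriented stretches of minimal weight, and then it would carry few shortcuts. We will find shortcuts by inserting a slab into the environment. First we develop a substitute for the finite mean.

\subsection{Bypassing heavy edges}
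We use shells in the manner of \cite[Section 2]{Aspects}. Fix $\rho$ and a large $M_0\ge1$, and let the weights have law $\rho^M$ with $M>M_0$. No constant in this subsection depends on $M$. Call $z$ \emph{bad} if the cube $z+[-1,1]^d$ contains an edge of weight greater than $M_0$.

Given $u\in\Z^d$ and $r\ge1$, let $Q_u=u+[-r-1,r+1]^d$. Let $\mathcal C_u$ be the connected component of $Q_u\cup\{\text{bad vertices}\}$ containing $Q_u$, and put $R_u=\max_{z\in\mathcal C_u}\|z-u\|_\infty$. Badness has finite range of dependence. So, for $M_0$ large, counting paths of bad vertices gives
\[
\Prob(R_u\ge n)\le C_re^{-cn}.
\]
The event $\{R_u\ge n\}$ is determined by the edges in $u+[-n-1,n+1]^d$, and $R_u$ does not depend on the edges in $u+[-r,r]^d$.

Consider the vertices adjacent to $\mathcal C_u$ which are joined to infinity outside $\mathcal C_u$. None of them is bad, and they form a connected set for $\ell^\infty$-adjacency \cite{Timar}. The union of the cubes around them is the \emph{shell} of $u$. It is a connected subgraph of total weight at most $C_0R_u^d$, where $C_0$ depends only on $d$ and $M_0$. It meets every path from $Q_u$ to a vertex at $\ell^\infty$-distance greater than $R_u$ from $u$. Put
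\[
Y_u:=C_0R_u^d+rM\,\ind\big\{R_u\ge\min(\|u-x\|_\infty,\|u-y\|_\infty)\big\}.
\]

\begin{lemma}\label{lem:bypass}
Let $\gamma$ be a path from $x$ to $y$. Let $\sigma_1,\dots,\sigma_k$ be non-overlapping subpaths with at most $r$ edges each, and let $u_i$ be an endpoint of $\sigma_i$. Then
\[
T(x,y)\le T(\gamma)-\sum_iT(\sigma_i)+\sum_iY_{u_i}.
\]
\end{lemma}
\begin{proof}
Keep $\sigma_i$ if the indicator in $Y_{u_i}$ equals one. Otherwise delete it and add the shell of $u_i$. The resulting graph has total weight at most the right side, so it suffices to show that the component $K$ of $x$ contains $y$. If not, consider the last visit of $\gamma$ to $K$. The next edge belongs to a deleted $\sigma_i$. Then $K$ joins $x$ to $Q_{u_i}$, so it meets the shell of $u_i$ and hence contains it. The rest of $\gamma$ joins $Q_{u_i}$ to $y$, so it meets the shell too. This is a contradiction.
\end{proof}

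The next lemma is a lattice animal bound of the type introduced in \cite{CGGK}.

\begin{lemma}\label{lem:animal}
Let $(R_z)_{z\in\Z^d}$ be positive integer random variables with $\Prob(R_z\ge n)\le C_1e^{-c_1n}$. Suppose that the events $\{R_z\ge n\}$ are independent as $z$ ranges over any coset of $5n\Z^d$. Then every random self-avoiding path $\pi$ from $0$ satisfies
\[
\E\sum_{z\in V(\pi)}R_z^{2d}\le C(1+\E|\pi|),\qquad C=C(d,C_1,c_1).
\]
\end{lemma}
\begin{proof}
Fix a large $n$ and a coset, and mark those $z$ in the coset with $R_z\ge n$. Put $p=C_1e^{-c_1n}$ and $\beta=p^{1/(2d)}$. Let $J$ be the number of marked vertices on $\pi$. Listing them in order, and setting $z_0=0$, we get
\[
(J-\beta|\pi|)^+\le\sum_{j\ge1}\ \sum_{\substack{z_1,\dots,z_j\\ \text{distinct, marked}}}\ \prod_{i=1}^je^{1-\beta\|z_i-z_{i-1}\|_1}.
\]
The right side has expectation at most $\sum_{j\ge1}(ep(3/\beta)^d)^j\le Cp^{1/2}$. Hence $\E J\le Cp^{1/(2d)}(1+\E|\pi|)$. Multiply by $n^{2d}$, and sum over the $(5n)^d$ cosets and over large $n$. For the remaining values of $n$, use $J\le|\pi|+1$.
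\end{proof}

Take $x=0$. The indicators in the $Y_u$ have bounded total expectation. So, for any fixed $b\in\Z^d$,
\begin{equation}\label{eq:Y}
\E\sum_{z\in V(\pi)}Y_{z+b}^2\le C_r(\E|\pi|+M^2).
\end{equation}
Let $d(u,u')<r$. Applying Lemma \ref{lem:bypass} to the path from $x$ to $y$ formed by $\sigma_{uu'}$ and two $T$-geodesics gives $\Gamma(u,u')\le Y_u$. For $K>2sr$ it follows that
\[
\E[\Gamma(u,u');\Gamma(u,u')\ge K]\le K^{-1}\E[Y_u^2;A_{uu'}].
\]
Lemma \ref{lem:decouple} and \eqref{eq:Y} now give
\begin{equation}\label{eq:HZd}
\cH(K)\le C_r(\E|\pi|+M^2)/K .
\end{equation}

\subsection{Choice of an intermediate law}
Write $\mu_t=\mu_{\nu_t}$, and let a superscript $M$ indicate truncation. The function $\Phi$ for the pair $\nu^M,\tilde\nu^M$ is $\Phi(\cdot\wedge M)\ge0$. Applying Lemma \ref{lem:russo} to the truncations of $(\nu,\nu_t)$ and $(\nu_t,\tilde\nu)$, and using (Z2), we get
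\[
\tilde a\|\cdot\|_1\le\tilde\mu\le\mu_t\le\mu .
\]
This proves the forward implication in Theorem \ref{thm:Zd}. For the other, write $a=\tilde a$ and suppose, for a contradiction, that
\[
\tilde\mu(v)=\mu(v)>a\|v\|_1 .
\]

By symmetry we may assume that $v$ has nonnegative coordinates. Choose $\lambda\in\R^d$ with $\lambda\cdot z\le\tilde\mu(z)$ for all $z$ and $\lambda\cdot v=\tilde\mu(v)$. Some coordinate satisfies $\lambda_iv_i>av_i$. After permuting coordinates, we may assume that
\[
v_1>0,\qquad\lambda_1>a .
\]
Write $z_1^-=\max(-z_1,0)$. Reflecting the first coordinate shows that, for all $t$ and $z$,
\begin{equation}\label{eq:lambda}
\mu_t(z)\ge\lambda\cdot z+2\lambda_1z_1^-,\qquad\mu_t(v)=\lambda\cdot v .
\end{equation}

Let $n$, $M$ and $1/\delta$ be positive integers. Put $y^i=\lfloor nv\rfloor+i\eo$ and
\[
\bar\Sigma_t:=\frac1{\delta n^2}\sum_{0\le i\le2\delta n}\Sigma^M_t(0,y^i).
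\]
By Lemma \ref{lem:russo} and (Z1),
\[
\limsup_{n\to\infty}\int_0^1\bar\Sigma_t\,dt\le2\sup_{0\le\tau\le2\delta}(\mu^M-\tilde\mu^M)(v+\tau\eo).
\]
The right side tends to $0$ as $M\to\infty$ and then $\delta\to0$. By Fatou's lemma there is $t\in(0,1)$ with
\begin{equation}\label{eq:zero}
\liminf_{\delta\to0}\ \liminf_{M\to\infty}\ \liminf_{n\to\infty}\ \bar\Sigma_t=0 .
\end{equation}

Fix this $t$. From now on the weights have law $\nu_t^M$, we take $x=0$, and $y$ is one of the $y^i$. Constants called $C$ do not depend on $q,L,\delta,M,n$. Terms $o(n)$ may depend on $q,L,\delta,M$, but are uniform in $i$. We take $M$ large and then $n$ large. By (Z1) and \eqref{eq:lambda},
\begin{equation}\label{eq:ET}
\E T(0,y)\le\lambda\cdot y+C\delta n+o(n).
\end{equation}

If $a>0$, the weights are proper and $|\pi|\le T/a$. If $a=0$, then $\mu_t(v)>0$, so $\nu_t$ is exponential-subcritical and Proposition \ref{prop:subcritical} applies. In both cases $\E|\pi|\le Cn$. Since $\Z^d$ admits detours, Proposition \ref{prop:count} and \eqref{eq:HZd} show that for each $q$ and all large $L$, every sparse set satisfies
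\begin{equation}\label{eq:E}
L\,\E|\cG|\le\cE(y):=C_L\Sigma_t^M(0,y)+C_q\,n/L ,
\end{equation}
with a new constant $C_q$. The constants $C_L$ and $C_q$ do not depend on $\delta,M,n$.

If $a=0$, combine \eqref{eq:E} with Proposition \ref{prop:subcritical} for a large fixed $L$. This gives $\Sigma^M_t(0,y)\ge c'n$ with $c'>0$ independent of $M$ and $\delta$, contradicting \eqref{eq:zero}. So we assume from now on that $a>0$, and fix $q\in(0,1)$.

\subsection{The geodesic rarely steps backward}
Let $N_-$ be the number of edges which $\pi$ traverses in direction $-\eo$.

\begin{lemma}\label{lem:back}
If $L$ and $M$ are large enough in terms of $q$, then
\[
\E N_-\le C(q+\delta)n+\cE(y)+o(n).
\]
\end{lemma}
\begin{proof}
Cut $\pi$ into pieces of $L$ edges, with displacements $z^1,z^2,\dots$, and a remainder of fewer than $L$ edges. Call a self-avoiding path with $L$ edges and displacement $z$ fast if its time is less than $\mu_t(z)-2qL$.

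By (Z2), choose $M_1$ with $\mu_t^{M_1}\ge\mu_t-q\|\cdot\|_1$. For $M\ge M_1$, apply (Z3) to the smaller weights truncated at $M_1$. It shows that Lemma \ref{lem:peierls} holds with $\Lambda=(2L+1)^d$ and with $\chi$ exponentially small in $L$. So for large $L$, except with probability $2^{-N}$, no self-avoiding path from $0$ made of $N$ pieces has $qN$ or more fast ones. The expected number of fast pieces of $\pi$ is therefore at most $q\E|\pi|/L+2$.

Since $\mu_t(z^j)\le CL$, this and \eqref{eq:lambda} give
\[
\E T(0,y)\ge\E\sum_j\mu_t(z^j)-Cqn-o(n)\ge\lambda\cdot y+2\lambda_1\E\sum_j(z^j_1)^--Cqn-o(n).
\]
Comparing with \eqref{eq:ET}, we get $\E\sum_j(z_1^j)^-\le C(q+\delta)n+o(n)$.

The $j$th piece has at most $(z_1^j)^-+\frac12(L-\|z^j\|_1)$ backward edges. If its endpoints do not form an $L$-shortcut, then $aL<a\|z^j\|_1+2qL$, so the second term is at most $qL/a$. The other pieces give a sparse set of type (a), and each has at most $L$ backward edges. Sum over the pieces and use \eqref{eq:E}.
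\end{proof}

\subsection{Inserting a slab}
We compare $T(0,y)$ with $T(0,y+L\eo)$ by inserting layers into the environment. A related coupling, with a single layer, was used by Gou\'er\'e \cite{Gouere} to study monotonicity of $\E T(0,n\eo)$ in $n$.

For $k\in\Z$, define a configuration $w^k$ as follows. Edges with both endpoints in $\{z_1\le k\}$ keep their weights. The weight of every other edge is moved by $L\eo$. The edges left empty receive fresh independent weights, independently for different $k$. Each $w^k$ has the same law as $w$.

Fix $y=y^i$ with $i<\delta n$. For $0\le k<y_1$ put
\[
\Delta_k:=T^k(0,y+L\eo)-T(0,y).
\]
Its expectation $\mathcal D(y):=\E T(0,y+L\eo)-\E T(0,y)$ does not depend on $k$. Let $Z_k$ be the set of $z$ with $z_1=k$ and $\{z,z+\eo\}\in\pi$. The edges of $\pi$, moved as above, together with the straight segments from $z$ to $z+L\eo$ for $z\in Z_k$, form a path from $0$ to $y+L\eo$.

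Let $R^k$ and $Y^k$ be the variables of Lemma \ref{lem:bypass} for the configuration $w^k$, with $r=1$ and endpoints $0$ and $y+L\eo$. Bypassing each edge of each straight segment gives
\begin{equation}\label{eq:Delta}
\Delta_k\le\sum_{z\in Z_k}\bar Y_z,\qquad\text{where}\quad\bar Y_z:=\sum_{b=0}^{L-1}Y^{z_1}_{z+b\eo}.
\end{equation}

For fixed $b$, the event $\{R^{z_1}_{z+b\eo}\ge m\}$ depends on two sets of weights. The first consists of the weights of $w$ within $\ell^\infty$-distance $m+1$ of $z$. The second consists of fresh weights of $w^{z_1}$ whose last $d-1$ coordinates are within $m+1$ of those of $z$. So Lemma \ref{lem:animal} applies to the field $z\mapsto R^{z_1}_{z+b\eo}$, with constants independent of $b$ and $L$. As in \eqref{eq:Y}, and by the Cauchy--Schwarz inequality, for large $n$ we get
\begin{equation}\label{eq:barY}
\E\sum_{z\in V(\pi)}\bar Y_z^2\le CL^2n .
\end{equation}

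Call $k$ \emph{plain} if $|Z_k|=1$ and $\Delta_k<(a+2q)L$. We bound the number of crossings at the other values of $k$.

If $|Z_k|>1$, then at least a third of these crossings are backward. If $Z_k=\{z\}$, then
\[
T^k(0,z)+T^k(z+L\eo,y+L\eo)\le T(0,y).
\]
So if $Z_k=\{z\}$ and $k$ is not plain, then $(z,z+L\eo)$ is an $L$-shortcut for $w^k$ and the target $y+L\eo$.

Let $P_k$ be the probability that $w$ has an $L$-shortcut for this target whose first vertex lies in $\{z_1=k\}$. Split the values of $k$ into residue classes modulo $L$, and choose one shortcut for each $k$ which has one. This gives $L$ sparse sets of type (b), so $\sum_kP_k\le\cE(y+L\eo)$ by \eqref{eq:E}. Since $w^k$ has the law of $w$, we conclude that
\begin{equation}\label{eq:notplain}
\E\sum_{k\text{ not plain}}|Z_k|\le3\,\E N_-+\cE(y+L\eo).
\end{equation}

Now sum $\E\Delta_k$ over $0\le k<y_1$. For $k$ not plain use \eqref{eq:Delta}, followed by the Cauchy--Schwarz inequality with \eqref{eq:barY} and \eqref{eq:notplain}. The result is
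\[
y_1\mathcal D(y)\le(a+2q)Ly_1+(CL^2n)^{1/2}\big(3\,\E N_-+\cE(y+L\eo)\big)^{1/2}.
\]
Since $y_1\ge v_1n/2$, Lemma \ref{lem:back} turns this into
\[
\frac{\mathcal D(y)}L\le a+2q+C\Big(q+\delta+\frac{\cE(y)+\cE(y+L\eo)}n+o(1)\Big)^{1/2}.
\]

Average over $y=y^i$, $0\le i<\delta n$. The left side telescopes, and on the right we use concavity of the square root. Letting $n\to\infty$ gives
\[
\frac{\mu_t^M(v+\delta\eo)-\mu_t^M(v)}\delta\le a+2q+C\Big(q+\delta+\frac{2C_q}L+2C_L\liminf_{n\to\infty}\bar\Sigma_t\Big)^{1/2}.
\]
As $M\to\infty$, the left side converges to a limit which is at least $\lambda_1$, by (Z2) and \eqref{eq:lambda}. Letting $\delta\to0$ and using \eqref{eq:zero}, we obtain
\[
\lambda_1\le a+2q+C(q+2C_q/L)^{1/2}.
\]
Let $L\to\infty$ and then $q\to0$. This gives $\lambda_1\le a$, a contradiction, and proves the equivalence in Theorem \ref{thm:Zd}.

\subsection{The coordinate direction}
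It remains to check that $\mu(\eo)>\tilde a$ if and only if $\nu(\{0\})<p_c$. For $\tilde a=0$ this is (Z1). For $\tilde a>0$ we have $\nu(\{0\})=0$, and must show that $\mu(\eo)>\tilde a$.

We have $\nu\ne\delta_{\tilde a}$, since otherwise $\Phi\le0$. So $p:=\nu([0,\tilde a+\omega])<1$ for some $\omega>0$. Consider a self-avoiding path from $0$ to $n\eo$ with time at most $(\tilde a+\zeta)n$. It has at most $n+\zeta n/\tilde a$ edges. At most $\zeta n/\tilde a$ of them are traversed in a direction other than $+\eo$, and at most $\zeta n/\omega$ have weight greater than $\tilde a+\omega$. For large $n$, the path and these heavy edges can be chosen in at most $e^{\psi(\zeta)n}$ ways, where $\psi(\zeta)\to0$ as $\zeta\to0$. Each choice has probability at most $p^{n-\zeta n/\omega}$. For small $\zeta$ the union bound tends to zero, so $\mu(\eo)\ge\tilde a+\zeta$. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
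Suppose that $\liminf\E T(x,y)/d(x,y)>a$, and put $p=\nu(\{a\})$. Then $p<1$. We must show that $p<p_*(a)$ if $a>0$, and that $p\le p_*(0)$ if $a=0$. We may assume $p>0$.

In Bernoulli percolation, let $H=H(x,y)$ be the least number of closed edges on a path from $x$ to $y$, where only edge-geodesics are allowed if $a>0$. Declare $e$ open when $w(e)=a$, and choose an optimal path using only the states of the edges. This gives
\[
\E T(x,y)\le a\,d(x,y)+\E[w(e)-a\mid w(e)>a]\;\E_pH .
\]
Hence, for some $c>0$, we have $\E_pH\ge2c\,d(x,y)$ for all distant pairs.

If $a>0$, all allowed paths have $d(x,y)$ edges. For $p'>p$, closing each open edge of an optimal path with probability $1-p/p'$ shows that
\[
\E_pH\le\E_{p'}H+(1-p/p')\,d(x,y).
\]
So we can fix $p'>p$ with $\E_{p'}H\ge c\,d(x,y)$ for all distant pairs. If $a=0$, take $p'=p$.

For an increasing event $A$ depending on finitely many edges, let $H_A$ be the least number of edges which must be opened for $A$ to occur. Then $\frac d{dp}\log\Prob_p(A)\ge4\,\E_pH_A$ \cite[Theorem 2.53]{Grimmett}. Apply this to $\{H=0\}$ with paths restricted to a large ball, integrate, and let the ball grow. For every $p''<p'$ and all distant pairs we get
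\[
\Prob_{p''}(H(x,y)=0)\le e^{-4c(p'-p'')d(x,y)}.
\]
Summing over $y\in S(x,n+1)$ and using subexponential growth shows that $p''\le p_*(a)$. Hence $p'\le p_*(a)$, as required. The last assertion of the theorem follows from $\tilde T\ge\tilde a\,d$. \qed

\section{Absolute continuity with respect to the expected empirical measure}\label{sec:abscont}
The link between this property and strict monotonicity goes back to \cite{vdBK}.

\begin{proof}[Proof of Theorem \ref{thm:abscont}]
Put $a=\min\supp\nu$ and $w^+(e)=w(e)+\ind_A(w(e))$, and let $\nu^+$ be the law of $w^+(e)$. Then $\nu$ is more variable than $\nu^+$ and has strictly smaller mean. Also $\nu^+(\{a\})\le\nu(\{a\})<p_*(a)$. Theorem \ref{thm:general}, applied to the pair $(\nu^+,\nu)$, gives $\E T\ll\E T^+$. Evaluating $w^+$ along $\pi$ shows that
\[
T^+(x,y)-T(x,y)\le\#\{e\in\pi:w(e)\in A\}.
\]
Taking expectations proves the theorem.
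\end{proof}

\end{document}
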